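\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\qsd}{\nu_{QSD}}
\newcommand{\norm}[1]{\left\|#1\right\|_{TV(\varphi_1)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{A short proof of the Champagnat--Villemonais criterion for quasi-stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Champagnat and Villemonais showed that two Lyapunov inequalities, together with local minorization, Harnack and aperiodicity
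  conditions, force an absorbed Markov process conditioned on survival to converge exponentially fast, in weighted total variation, to
  a quasi-stationary distribution. We give a short and elementary proof of their theorem, with the same assumptions and the same
  conclusion. The Lyapunov functions define an invariant cone of measures, on which the total mass controls the weighted norm. We
  apply Doeblin's argument inside this cone. No transformation of the semigroup, hitting time estimate, Harris-type theorem or
  spectral theory is needed, and the constants are explicit.
\end{abstract}

\medskip\noindent\textit{2020 Mathematics Subject Classification.} Primary: 60J05, 37A25; Secondary: 60B10, 60J25.

\tableofcontents

\section{Introduction}
\label{sec:intro}

Consider a time-homogeneous Markov process $(X_t,t\in I)$ which evolves in a measurable space $E$ until it is absorbed, at time
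$\tau_\partial$, in a cemetery point $\partial\notin E$. The time set $I$ is $\ZZ_+=\{0,1,\ldots\}$, $\frac1k\ZZ_+$ or $\RR_+$, and
$\PP_\mu$ stands for the law of the process started from $\mu$. A probability measure on $E$ is called \emph{quasi-stationary} if the
process started from it and conditioned on survival keeps this distribution. In~\cite[Theorem~2.1]{CV23}, Champagnat and Villemonais
proved that a set of conditions involving two functions $\varphi_2\leq 1\leq\varphi_1$, their Assumption~(E), yields a quasi-stationary
distribution $\qsd$ such that
\begin{equation}
  \label{eq:intro}
  \norm{\PP_\mu(X_n\in\cdot\mid n<\tau_\partial)-\qsd}\leq C\alpha^n\,\frac{\mu(\varphi_1)}{\mu(\varphi_2)},\quad\forall n\in\ZZ_+,
\end{equation}
where $\alpha<1$ and $\norm{m}=\sup_{|f|\leq\varphi_1}|m(f)|=|m|(\varphi_1)$. This theorem underlies their results on diffusions, birth
and death processes, reducible processes and perturbed dynamical systems, as well as the criteria for unbounded semigroups
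of~\cite{CV20}. The goal of this note is to give it a simple proof.

The original proof~\cite[Section~9]{CV23} goes through three propositions and nine lemmas. It introduces the time-inhomogeneous chain
obtained by conditioning on survival up to a fixed horizon, builds time-dependent Lyapunov functions for this chain from exponential
moments of hitting times, and adapts to it the proof of Harris' theorem by Hairer and Mattingly~\cite{HM11}. Two further arguments
are then needed, one to pass from total variation to the weighted norm, and one to allow states from which absorption is certain in
bounded time. Bansaye, Cloez, Gabriel and Marguet~\cite{BCGM22} found more explicit Lyapunov functions. They also rely on an
inhomogeneous conservative propagator and on a Harris-type contraction, and their hypotheses correspond to the case where
$\varphi_2>0$ everywhere and the minorization holds in one step (see the comparison in~\cite{CV20}). Related contraction methods are
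developed in~\cite{DHJ23}. Other approaches construct the eigenelements before running Harris' argument~\cite{FGM23}, or establish
quasi-compactness under domination assumptions~\cite{V25}.

We work instead with the unconditioned semigroup $(P_n)$, acting on the cone $\cC$ of nonnegative measures such that
$\mu(\varphi_1)\leq 2D\mu(\varphi_2)$, for a suitable constant $D$. After a fixed number of steps, a multiple of the minorizing measure
$\nu$ can be removed from any element of $\cC$, \emph{and what remains is still in $\cC$}. Take two elements of $\cC$ with the same
surviving mass at time $n$. Removing the same multiple of $\nu$ from both leaves their difference unchanged and reduces this mass by a
fixed factor. Repeating the operation makes the mass exponentially small, and on $\cC$ the mass controls the weighted norm. This single
induction replaces the conditioned chain, its Lyapunov functions and the Harris contraction. It also makes the two further arguments
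mentioned above unnecessary.

Several of the ingredients are known. Combining a minorization with a comparison of survival probabilities is the method
of~\cite{CV16}, where the convergence is uniform in $\mu$. The closest argument to ours is that of Velleret~\cite{Vel22}, who
introduced a Doeblin coupling whose steps depend on the final horizon and on the initial distribution. He obtains convergence in
unweighted total variation, under a uniform exponential moment assumption which corresponds to a bounded $\varphi_1$. Removing a common
part while staying in an invariant cone is a classical device for transfer operators of expanding maps~\cite{Z04,KKM19}. Finally, the
ratio $\mu(\varphi_1)/\mu(\varphi_2)$ and its sublevel sets are already used in~\cite{CV23}, whose Lemmas~9.6, 9.7 and~9.9 are the
counterparts of Lemma~\ref{lem:lyap}, Step~1 of Section~\ref{sec:pf-remove} and Proposition~\ref{prop:survival} below. Our
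contribution is to observe that these sublevel sets can carry the whole coupling, and to reduce each of the required estimates to a few
lines. None of the results cited above is used in our proofs.

\bigskip

The theorem is stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}. Section~\ref{sec:other} contains the proofs of
two complements, on the right eigenfunction and on non-integer times.

\section{Main Results}
\label{sec:main}

For $t\in I$, we write $P_tf(x)=\EE_x(f(X_t)\one_{t<\tau_\partial})$ and $\mu P_t=\int_E\mu(\mathrm dx)P_t(x,\cdot)$. Thus
$\mu P_t\one_E$ is the mass surviving at time $t$, a nonincreasing function of $t$. For a finite nonnegative measure $\mu$ with
$\mu P_n\one_E>0$, we set
\[
  \Phi_n(\mu)=\frac{\mu P_n}{\mu P_n\one_E},
\]
which equals $\PP_\mu(X_n\in\cdot\mid n<\tau_\partial)$ when $\mu$ is a probability measure. Until Corollary~\ref{cor:all-times}, the
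process is only observed at integer times, and a quasi-stationary distribution is a probability measure fixed by all the maps $\Phi_n$.
The following is the hypothesis of~\cite[Section~2]{CV23}.

\medskip\noindent\textbf{Assumption (E).} We are given measurable functions $\varphi_1:E\to[1,+\infty)$ and $\varphi_2:E\to[0,1]$, a
measurable set $K\subset E$, a probability measure $\nu$ with $\nu(K)=1$, an integer $n_1\geq1$ and positive constants
$c_1,c_2,c_3$ and $\theta_1<\theta_2$, with the following properties.
\begin{itemize}
\item[(E1)] \textit{(Minorization).} $\delta_xP_{n_1}\geq c_1\nu$ for all $x\in K$.
\item[(E2)] \textit{(Lyapunov inequalities).} $\sup_K\varphi_1<\infty$, $\inf_K\varphi_2>0$ and, on $E$,
  \[
    P_1\varphi_1\leq\theta_1\varphi_1+c_2\one_K,\qquad P_1\varphi_2\geq\theta_2\varphi_2.
  \]
\item[(E3)] \textit{(Harnack inequality).} $P_n\one_E(x)\leq c_3P_n\one_E(y)$ for all $x,y\in K$ and $n\in\ZZ_+$.
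\item[(E4)] \textit{(Aperiodicity).} For each $x\in K$, $P_n\one_K(x)>0$ for all sufficiently large $n$.
\end{itemize}

Taking suprema in the last inequality of~(E2) gives $\theta_2\leq1$, and~(E3) with $n=0$ gives $c_3\geq1$. The function $\varphi_2$ may
vanish outside $K$, and so may the survival probabilities $P_n\one_E$.

\begin{thm}[Champagnat and Villemonais {\cite[Theorem~2.1]{CV23}}]
  \label{thm:main}
  Under Assumption~(E), there are a quasi-stationary distribution $\qsd$ with $\qsd(K)>0$ and constants $C>0$ and $\alpha\in(0,1)$
  such that
  \begin{equation}
    \label{eq:main}
    \norm{\frac{\mu P_n}{\mu P_n\one_E}-\qsd}\leq C\alpha^n\,\frac{\mu(\varphi_1)}{\mu(\varphi_2)},\quad\forall n\geq0,
  \end{equation}
  whenever $\mu$ is a probability measure on $E$ with $\mu(\varphi_1)<\infty$ and $\mu(\varphi_2)>0$. The measure $\qsd$ satisfies these
  two conditions, and no other quasi-stationary distribution does.
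\end{thm}

\begin{rem}
  The proof gives
  \begin{equation}
    \label{eq:constants}
    C=8D,\qquad\alpha=\max\left\{\left(\frac{\theta_1}{\theta_2}\right)^{1/2},\ \left(1-\frac{\varepsilon}{2c_3D^2}\right)^{1/(2N)}\right\},
  \end{equation}
  where $D$ is defined in~\eqref{eq:def-D}, and $N$ and $\varepsilon$ in~\eqref{eq:def-N-eps}.
\end{rem}

Let $\theta_0=\qsd P_1\one_E$, so that $\qsd P_n=\theta_0^n\qsd$. The next result is contained in~\cite[Theorem~2.2 and
Corollary~2.4]{CV23}, where its proof goes through the ergodicity of the $Q$-process. Here it follows directly from the estimate on the
cone.

\begin{cor}
  \label{cor:eta}
  Under Assumption~(E), $\theta_0\geq\theta_2$ and the limit $\eta=\lim_n\theta_0^{-n}P_n\one_E$ exists on $E$. It satisfies
  $\sup_E\eta/\varphi_1<\infty$, $\inf_K\eta>0$, $\qsd(\eta)=1$ and $P_1\eta=\theta_0\eta$. Moreover, there are $C'>0$ and
  $\gamma\in(0,1)$ such that, for every nonnegative measure $\mu$ with $\mu(\varphi_1)<\infty$,
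  \begin{equation}
    \label{eq:linear}
    \norm{\theta_0^{-n}\mu P_n-\mu(\eta)\qsd}\leq C'\gamma^n\mu(\varphi_1),\quad\forall n\geq0.
  \end{equation}
\end{cor}

When $I\neq\ZZ_+$, one may require quasi-stationarity at all times of $I$. The last result shows that Theorem~\ref{thm:main} also holds
with this definition, which can only make the uniqueness statement weaker.

\begin{cor}
  \label{cor:all-times}
  Under Assumption~(E), $\PP_{\qsd}(X_t\in\cdot\mid t<\tau_\partial)=\qsd$ for all $t\in I$.
\end{cor}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{Main steps of the proof}
\label{sec:steps}

We set $\rho=\theta_1/\theta_2\in(0,1)$ and
\begin{equation}
  \label{eq:def-D}
  D=\frac{1}{\inf_K\varphi_2}\,\max\left\{\sup_K\varphi_1,\ \frac{c_2}{\theta_2-\theta_1}\right\}\geq1,
\end{equation}
and we consider the cone
\[
  \cC=\left\{\mu\text{ finite nonnegative measure on }E:\ \mu(\varphi_1)\leq2D\,\mu(\varphi_2)\right\}.
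\]
Since $\varphi_2\leq1$, every $\mu\in\cC$ satisfies
\begin{equation}
  \label{eq:mass}
  \norm{\mu}=\mu(\varphi_1)\leq2D\,\mu(\one_E).
\end{equation}

We need three estimates, proved in Subsections~\ref{sec:pf-lyap} to~\ref{sec:pf-survival}. The first one collects consequences
of~(E2).

\begin{lem}
  \label{lem:lyap}
  Let $n\geq0$ and let $\mu$ be a nonnegative measure with $\mu(\varphi_1)<\infty$.
  \begin{itemize}
  \item[\textup{(i)}] If $\mu(\varphi_2)>0$, then $\mu P_n\varphi_2>0$ and
    $\mu P_n\varphi_1\leq\left(D+\rho^n\frac{\mu(\varphi_1)}{\mu(\varphi_2)}\right)\mu P_n\varphi_2$.
  \item[\textup{(ii)}] If $\mu\in\cC$, then $\mu P_n(2D\varphi_2-\varphi_1)\geq D(\theta_2^n-\theta_1^n)\mu(\varphi_2)$. In particular,
    $\mu P_n\in\cC$.
  \item[\textup{(iii)}] We have $\nu P_n\varphi_1\leq D\,\nu P_n\varphi_2$. In particular, $\nu\in\cC$.
  \end{itemize}
\end{lem}

The second one says that a multiple of $\nu$ can be removed without leaving the cone.

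\begin{prop}
  \label{prop:remove}
  There are an integer $N\geq1$ and $\varepsilon\in(0,1/2]$ such that $\mu P_N-a\nu\in\cC$ for all $\mu\in\cC$ and all
  $a\in[0,\varepsilon\mu(\varphi_2)]$.
\end{prop}

The third one says that no element of the cone survives much better than $\nu$.

\begin{prop}
  \label{prop:survival}
  Let $H=2c_3D^2$. Then $\mu P_n\one_E\leq H\mu(\varphi_2)\,\nu P_n\one_E$ for all $\mu\in\cC$ and $n\geq0$.
\end{prop}

We now deduce Theorem~\ref{thm:main}. Set $\kappa=\varepsilon/H\in(0,1/2)$.

\medskip\noindent\textit{Step 1. Contraction on the cone.}

We claim that, if $\mu_1,\mu_2\in\cC$ satisfy $\mu_1P_n\one_E=\mu_2P_n\one_E=M$, then
\begin{equation}
  \label{eq:coupling}
  \norm{\mu_1P_n-\mu_2P_n}\leq4D\,(1-\kappa)^{\lfloor n/N\rfloor}M.
\end{equation}
We argue by induction on $n$. For $n<N$, this follows from~\eqref{eq:mass}, because $\mu_1P_n$ and $\mu_2P_n$ belong to $\cC$. For
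$n\geq N$, we have $\nu P_{n-N}\one_E>0$ by Lemma~\ref{lem:lyap}\,(i), and we define
\[
  a=\frac{\kappa M}{\nu P_{n-N}\one_E},\qquad\mu_i'=\mu_iP_N-a\nu,\quad i=1,2.
\]
By Proposition~\ref{prop:survival}, $M\leq\mu_iP_{n-N}\one_E\leq H\mu_i(\varphi_2)\,\nu P_{n-N}\one_E$, that is,
$a\leq\varepsilon\mu_i(\varphi_2)$. Hence $\mu_i'\in\cC$ by Proposition~\ref{prop:remove}. In addition,
\[
  \mu_i'P_{n-N}\one_E=(1-\kappa)M\qquad\text{and}\qquad\mu_1'P_{n-N}-\mu_2'P_{n-N}=\mu_1P_n-\mu_2P_n.
\]
The induction hypothesis, applied to $\mu_1'$ and $\mu_2'$ at time $n-N$, gives~\eqref{eq:coupling}.

Let $\cC_1$ be the set of probability measures in $\cC$. Every $\mu\in\cC_1$ has $\mu(\varphi_2)\geq1/(2D)$, so, by
Lemma~\ref{lem:lyap}, $\Phi_n$ is well defined on $\cC_1$ and maps it into itself. Applying~\eqref{eq:coupling} to the measures
$\mu_i/\mu_iP_n\one_E$, we obtain
\begin{equation}
  \label{eq:contraction}
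  \norm{\Phi_n(\mu_1)-\Phi_n(\mu_2)}\leq4D\,(1-\kappa)^{\lfloor n/N\rfloor},\quad\forall\mu_1,\mu_2\in\cC_1,\ \forall n\geq0.
\end{equation}

\medskip\noindent\textit{Step 2. Construction of $\qsd$.}

The signed measures with finite $TV(\varphi_1)$ norm form a Banach space, in which $\cC_1$ is closed. Since
$\Phi_{n+k}(\nu)=\Phi_n(\Phi_k(\nu))$, it follows from~\eqref{eq:contraction} that $(\Phi_n(\nu))_{n\geq0}$ is a Cauchy sequence. We
call $\qsd\in\cC_1$ its limit. In particular, $\qsd(\varphi_1)\leq2D$ and $\qsd(\varphi_2)>0$.

The map $m\mapsto mP_1$ is continuous on this space, because $P_1\varphi_1\leq(\theta_1+c_2)\varphi_1$. Letting $n\to\infty$ in the
identity $\Phi_n(\nu)P_1=(\Phi_n(\nu)P_1\one_E)\,\Phi_{n+1}(\nu)$ yields $\qsd P_1=\theta_0\qsd$, with $\theta_0=\qsd P_1\one_E>0$. Hence
$\qsd$ is quasi-stationary. Proposition~\ref{prop:remove} gives $\theta_0^N\qsd\geq\varepsilon\,\qsd(\varphi_2)\,\nu$, so that
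$\qsd(K)>0$.

\medskip\noindent\textit{Step 3. General initial distributions.}

Let $\mu$ be as in the theorem, let $r=\mu(\varphi_1)/\mu(\varphi_2)\geq1$ and $k=\lceil n/2\rceil$, and define $\alpha$
by~\eqref{eq:constants}. If $\rho^kr\leq D$, then $\Phi_k(\mu)\in\cC_1$ by Lemma~\ref{lem:lyap}\,(i). Applying~\eqref{eq:contraction} to
$\Phi_k(\mu)$ and $\qsd$ at time $n-k=\lfloor n/2\rfloor$, we get
\[
  \norm{\Phi_n(\mu)-\qsd}\leq4D\,(1-\kappa)^{\lfloor n/(2N)\rfloor}\leq8D\alpha^n\leq8D\alpha^nr.
\]
If $\rho^kr>D$, the triangle inequality and Lemma~\ref{lem:lyap}\,(i) are enough:
\[
  \norm{\Phi_n(\mu)-\qsd}\leq\Phi_n(\mu)(\varphi_1)+\qsd(\varphi_1)\leq D+\rho^nr+2D\leq4\rho^kr\leq4\alpha^nr.
\]
This proves~\eqref{eq:main} with $C=8D$. If $\mu$ is moreover quasi-stationary, then $\Phi_n(\mu)=\mu$ for all $n$,
and~\eqref{eq:main} forces $\mu=\qsd$. \qed

\subsection{Proof of Lemma~\ref{lem:lyap}}
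\label{sec:pf-lyap}

By the choice of $D$, we have $c_2\one_K\leq D(\theta_2-\theta_1)\varphi_2$. Hence~(E2) gives
\[
  P_1(\varphi_1-D\varphi_2)\leq\theta_1\varphi_1+D(\theta_2-\theta_1)\varphi_2-D\theta_2\varphi_2=\theta_1(\varphi_1-D\varphi_2).
\]
Iterating this inequality and $P_1\varphi_2\geq\theta_2\varphi_2$, we obtain
\begin{equation}
  \label{eq:iterated}
  \mu P_n\varphi_1\leq D\,\mu P_n\varphi_2+\theta_1^n\,\mu(\varphi_1-D\varphi_2)\qquad\text{and}\qquad
  \mu P_n\varphi_2\geq\theta_2^n\mu(\varphi_2).
\end{equation}
The three statements follow from~\eqref{eq:iterated} by bounding $\mu(\varphi_1-D\varphi_2)$ from above. For~(i), we bound it by
$\mu(\varphi_1)$. For~(ii), we bound it by $D\mu(\varphi_2)$. For~(iii), where $\mu=\nu$, we bound it by $0$, since
$\varphi_1\leq D\varphi_2$ on $K$. \qed

\subsection{Proof of Proposition~\ref{prop:remove}}
\label{sec:pf-remove}

Fix $\ell\geq1$ such that $b:=\theta_2^\ell-2D\theta_1^\ell>0$. The measurable sets
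$\{x\in K:P_n\one_K(x)>0\ \forall n\geq k\}$ increase to $K$ as $k\to\infty$ by~(E4), so one of them has positive $\nu$-measure. Hence
there is $n_0$ such that $\nu P_n\one_K>0$ for all $n\geq n_0$. We set $p=\min_{n_0<n\leq n_0+\ell}\nu P_n\one_K>0$ and
\begin{equation}
  \label{eq:def-N-eps}
  N=2n_1+n_0+\ell,\qquad\varepsilon=\min\left\{\frac{c_1^2\,p\,b}{c_2\,\ell},\ \frac{\theta_2^N-\theta_1^N}{2}\right\}.
\end{equation}
Let $\mu\in\cC$ and $0\leq a\leq\varepsilon\mu(\varphi_2)$.

\medskip\noindent\textit{Step 1. The measure $\mu P_N-a\nu$ is nonnegative.}

Iterating both inequalities of~(E2), and using $\varphi_2\leq\varphi_1$, $\theta_1\leq1$ and $\mu\in\cC$, we have
\[
  \theta_2^\ell\mu(\varphi_2)\leq\mu P_\ell\varphi_2\leq\mu P_\ell\varphi_1
  \leq2D\theta_1^\ell\mu(\varphi_2)+c_2\sum_{j=0}^{\ell-1}\mu P_j\one_K.
\]
Therefore $\mu P_j\one_K\geq b\,\mu(\varphi_2)/(c_2\ell)$ for some $j\in\{0,\ldots,\ell-1\}$. By~(E1), $mP_{n_1}\geq c_1m(K)\nu$ for every
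nonnegative measure $m$. Using this twice,
\[
  \mu P_N=\mu P_jP_{n_1}P_{n_0+\ell-j}P_{n_1}\geq c_1^2\,(\mu P_j\one_K)\,(\nu P_{n_0+\ell-j}\one_K)\,\nu
  \geq\varepsilon\mu(\varphi_2)\,\nu\geq a\nu.
\]

\noindent\textit{Step 2. It belongs to $\cC$.}

By Lemma~\ref{lem:lyap}\,(ii) and the bound $\nu(2D\varphi_2-\varphi_1)\leq2D$,
\[
  (\mu P_N-a\nu)(2D\varphi_2-\varphi_1)\geq D(\theta_2^N-\theta_1^N)\mu(\varphi_2)-2Da\geq0,
\]
which concludes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:survival}}
\label{sec:pf-survival}

Set $s_n=c_3D\,\nu P_n\varphi_2$, so that $s_{n+1}\geq\theta_2s_n$. For $x\in K$ and $n\geq0$, integrating~(E3) against
$\nu(\mathrm dy)$ and using Lemma~\ref{lem:lyap}\,(iii) gives
\begin{equation}
  \label{eq:on-K}
  P_n\one_E(x)\leq c_3\,\nu P_n\one_E\leq c_3\,\nu P_n\varphi_1\leq s_n.
\end{equation}
We show by induction that $P_n\one_E\leq s_n\varphi_1$ on all of $E$. This holds for $n=0$, since $s_0\geq1$ by~\eqref{eq:on-K}. Assume
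that it holds at time $n$. At time $n+1$, it follows from~\eqref{eq:on-K} if $x\in K$. If $x\notin K$, then~(E2) gives
\[
  P_{n+1}\one_E(x)\leq s_nP_1\varphi_1(x)\leq\theta_1s_n\varphi_1(x)\leq s_{n+1}\varphi_1(x).
\]
Finally, for $\mu\in\cC$, we have $\mu P_n\one_E\leq s_n\mu(\varphi_1)\leq2c_3D^2\mu(\varphi_2)\,\nu P_n\one_E$. \qed

\medskip
This completes the proof of Theorem~\ref{thm:main}.

\section{Proof of the other results of Section~\ref{sec:main}}
\label{sec:other}

Below, $C'$ denotes a finite constant which depends only on the objects in Assumption~(E), and whose value may vary.

\subsection{Proof of Corollary~\ref{cor:eta}}

We have $\theta_0\qsd(\varphi_2)=\qsd P_1\varphi_2\geq\theta_2\qsd(\varphi_2)$, hence $\theta_0\geq\theta_2$. Let
$\gamma=(1-\kappa)^{1/N}$. For $\mu\in\cC_1$, set $u_n=\theta_0^{-n}\mu P_n\one_E$. By~\eqref{eq:contraction},
\[
  \left|\frac{u_{n+1}}{u_n}-1\right|=\frac{\left|\Phi_n(\mu)P_1\one_E-\qsd P_1\one_E\right|}{\theta_0}\leq C'\gamma^n.
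\]
Since $u_0=1$, the sequence $(u_n)$ is bounded by $C'$ and converges to a limit $u(\mu)$, with $|u_n-u(\mu)|\leq C'\gamma^n$. As
$\theta_0^{-n}\mu P_n=u_n\Phi_n(\mu)$, a second use of~\eqref{eq:contraction} gives
\begin{equation}
  \label{eq:linear-cone}
  \norm{\theta_0^{-n}\mu P_n-u(\mu)\qsd}\leq C'\gamma^n,\quad\forall\mu\in\cC_1.
\end{equation}

Let $x\in E$. Since $\nu(2D\varphi_2-\varphi_1)\geq\nu(\varphi_1)\geq1$, the measures $\delta_x+\varphi_1(x)\nu$ and $\varphi_1(x)\nu$
both belong to $\cC$. Their masses are at most $2\varphi_1(x)$ and their difference is $\delta_x$. By~\eqref{eq:linear-cone} and
linearity, there is a real number $\eta(x)$ such that
\[
  \norm{\theta_0^{-n}\delta_xP_n-\eta(x)\qsd}\leq C'\gamma^n\varphi_1(x),\quad\forall n\geq0.
\]
Testing against $\one_E$ shows that $\eta=\lim_n\theta_0^{-n}P_n\one_E$ and that
\begin{equation}
  \label{eq:domination}
  \theta_0^{-n}P_n\one_E\leq C'\varphi_1,\quad\forall n\geq0.
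\end{equation}
In particular, $\eta$ is measurable and $0\leq\eta\leq C'\varphi_1$. Integration in $x$ gives~\eqref{eq:linear}, and dominated
convergence gives $P_1\eta=\theta_0\eta$ and $\qsd(\eta)=1$. Finally, we divide by $\theta_0^n$ and let $n\to\infty$ in
Proposition~\ref{prop:survival}, applied to $\qsd$, and in~(E3). This yields $1\leq H\nu(\eta)\leq Hc_3\inf_K\eta$. \qed

\subsection{Proof of Corollary~\ref{cor:all-times}}

It suffices to consider $t\in I\cap(0,1)$, in which case $1-t\in I$. The measure $\sigma=\qsd P_t$ satisfies
$\sigma P_n=\theta_0^n\sigma$ and $\sigma P_{1-t}=\theta_0\qsd$. Hence $\sigma\neq0$ and $\sigma(P_{1-t}\varphi_1)<\infty$. For $R\geq1$,
let $\sigma_R$ and $\sigma_R'$ be the restrictions of $\sigma$ to $\{\varphi_1\leq R\}$ and $\{\varphi_1>R\}$. For all $n\geq1$,
\[
  \sigma=\theta_0^{-n}\sigma_RP_n+\theta_0^{-n}\sigma_R'P_n.
\]
By~\eqref{eq:linear}, the first term converges in total variation to $\sigma_R(\eta)\qsd$ as $n\to\infty$. Since
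$P_n\one_E\leq P_{1-t}P_{n-1}\one_E$, it follows from~\eqref{eq:domination} that the second term has mass at most
$C'\sigma_R'(P_{1-t}\varphi_1)$. This bound does not depend on $n$ and tends to $0$ as $R\to\infty$. Thus $\sigma$ is a limit in total
variation of multiples of $\qsd$, and so it is itself a nonzero multiple of $\qsd$. \qed

\end{document}
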